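\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bba{\mathbb{A}}
\newcommand\GG{\mathbb{G}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\qb{{\overline{\mathbb{Q}}}}
\newcommand\Per{\operatorname{Per}}

\begin{document}

\title[Heights of periodic points]{Heights of periodic points of cohomologically hyperbolic maps without a condition on the orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-cohomologically hyperbolic rational self-map of an $N$-dimensional projective variety over the algebraic numbers. By work of Wang and of Matsuzawa--Sano, the periodic points whose entire orbit avoids a certain proper closed subset have bounded height. We determine the pairs $(N,p)$ for which it always suffices that the point itself avoid a proper closed subset: they are those with $p=1$ or $N\le 2$. The same holds for birational maps with $p=N-1$, and it fails for a cubic automorphism of $\bba^4$. We deduce Silverman's conjecture on isolated periodic points for cohomologically hyperbolic automorphisms of $\bba^3$, and we give cohomologically hyperbolic counterexamples to it in each dimension at least five. We also show that preperiodic points can have unbounded height even when their orbits are confined to an arbitrary open set. These results answer questions of Matsuzawa and Sano.
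\end{abstract}

\maketitle

\section{Introduction}\label{intr}

All varieties and maps are defined over $\qb$ unless otherwise stated. A theorem of Northcott \cite{Nor50} bounds the heights of the periodic points of an endomorphism of $\PP^N$ of degree at least two. For polynomial automorphisms, Silverman predicted the following analogue.

\begin{conj}[{\cite[Conjecture 7.21]{Si07}, see also \cite{Si94}}]
The isolated periodic points of a polynomial automorphism of $\bba^N$ of degree at least two form a set of bounded height.
\end{conj}

This holds for $N=2$ (Denis \cite{De95}), and for regular and for triangular automorphisms (Marcello \cite{Ma00, Ma03}). Matsuzawa and Sano \cite{MS26} recently found a counterexample on $\bba^3$. Their map is not cohomologically hyperbolic, and for cohomologically hyperbolic maps there is a general positive result, which we now recall.

Let $f: X\dashrightarrow X$ be a dominant rational self-map of a projective variety of dimension $N$, with dynamical degrees $\delta_0(f),\dots,\delta_N(f)$. It is \textit{$p$-cohomologically hyperbolic} if $\delta_p(f)>\delta_i(f)$ for all $i\ne p$. Write $X(\qb)_f$ for the set of points $P$ whose forward orbit $\OO_f(P)$ never meets the indeterminacy locus of $f$, and put
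\[ \Per_n(f)=\{P\in X(\qb)_f : f^n(P)=P\},\qquad \Per(f)=\bigcup_{n\ge1}\Per_n(f). \]
If $f$ is birational, put $\Per^{\pm}(f)=\Per(f)\cap X(\qb)_{f^{-1}}$. A periodic point $P$ is \textit{isolated} if there is no $n$ for which it lies in the Zariski closure of $\Per_n(f)\setminus\{P\}$.

For a cohomologically hyperbolic birational map, Wang \cite[Theorem 1.1]{Wa22} found a proper closed subset $Z$ such that the points $P\in \Per^\pm(f)$ with $\OO_f(P)\cap Z=\varnothing$ have bounded height. Matsuzawa and Sano \cite[Theorem 1.8]{MS26} proved the same for $\Per(f)$ and all cohomologically hyperbolic maps. These theorems say nothing about a cycle that meets $Z$ even once. The set $Z$ is a base locus with no invariance property, so the cycles that meet it may be Zariski dense. Matsuzawa and Sano asked whether the condition $\OO_f(P)\cap Z=\varnothing$ can be replaced by $P\notin Z$ (\cite[Question 1.11(1)]{MS26}). Our first two theorems settle this for every pair $(N,p)$.

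\begin{theorem}\label{main}
Let $f: X\dashrightarrow X$ be a $p$-cohomologically hyperbolic dominant rational self-map of a projective variety of dimension $N$. Suppose that either

\medskip $(1)$ $p=1$ or $N\le2$, and $T=\Per(f)$; or

\medskip $(2)$ $f$ is birational, $p\in\{1,N-1\}$, and $T=\Per^\pm(f)$.

\medskip\noindent Then there is a Zariski closed subset $Z\subsetneq X$ such that $T\setminus Z$ is a set of bounded height. One can choose $Z$ so that $f$ permutes its irreducible components, and so that each cycle in $T$ is contained in $Z$ or disjoint from $Z$.
\end{theorem}

Case (2) includes every cohomologically hyperbolic birational map in dimensions two and three. For automorphisms of smooth projective surfaces, the statement is due to Kawaguchi \cite[Theorem 6.4]{Ka08}.

\begin{theorem}\label{sharp}
$(1)$ Let $N\ge3$ and $2\le p\le N$. There is a $p$-cohomologically hyperbolic dominant rational self-map of $\PP^N$ whose isolated periodic points have unbounded height in every non-empty Zariski open subset. If $p\le N-2$, the map can be taken birational.

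\medskip $(2)$ The polynomial automorphism
\[ \bba^4\to\bba^4,\qquad (u,v,x,y)\mapsto (v,\ v^3-u,\ y,\ x+vy^2) \]
has dynamical degrees $1,3,6,3,1$, and its periodic points have unbounded height in every non-empty Zariski open subset. For each $N\ge6$, some cohomologically hyperbolic automorphism of $\bba^N$ also has the latter property.
\end{theorem}

In particular, the periodic points of a cohomologically hyperbolic polynomial automorphism need not have bounded height, a point left open in \cite[Remark 4.2]{Wa22}.

Since the set $Z$ of Theorem \ref{main} is invariant, one can restrict the map to it and argue by induction. In low dimension this removes the exceptional set altogether.

\begin{theorem}\label{iso}
$(1)$ Let $f$ be a dominant rational self-map of a projective surface which is birational or cohomologically hyperbolic. Then the isolated periodic points of $f$ form a set of bounded height.

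\medskip $(2)$ Let $f$ be a birational self-map of a projective threefold with $\delta_1(f)\ne\delta_2(f)$. Then the isolated periodic points lying in $\Per^\pm(f)$ form a set of bounded height.
\end{theorem}

\begin{theorem}\label{aff}
Silverman's conjecture holds for $p$-cohomologically hyperbolic automorphisms of $\bba^N$ if $N\le3$, or if $N=4$ and $p\ne2$. For every $N\ge5$, it fails for some cohomologically hyperbolic automorphism of $\bba^N$.
\end{theorem}

Our last result concerns preperiodic points. If $p=N$, the preperiodic points with orbit in a suitable open set have bounded height, by Matsuzawa and Wang \cite[Theorem F]{MW24}. Matsuzawa and Sano constructed a surface map with $p=1$ and a Zariski dense backward orbit of a fixed point along which the height tends to infinity. They asked whether the conclusion of Matsuzawa and Wang can fail for a cohomologically hyperbolic map (\cite[Theorem 1.9 and Question 1.10]{MS26}). We show that it can.

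\begin{theorem}\label{pre}
The self-map $f(x,y)=\big(y,(x+2x^2)/y^2\big)$ of $\PP^2$ is $1$-cohomologically hyperbolic. For every non-empty Zariski open subset $U\subset\PP^2$, the preperiodic points $P\in\PP^2(\qb)_f$ with $\OO_f(P)\subset U$ have unbounded height.
\end{theorem}

\begin{remark}\label{open}
Some questions about invertible maps remain open. We do not decide Silverman's conjecture for $(N,p)=(4,2)$. Also, the cycles constructed for the birational maps of Theorem \ref{sharp}(1) meet the indeterminacy locus of the inverse. For $T=\Per^\pm(f)$, the conclusion of Theorem \ref{main} can fail when $(N,p)=(4,2)$ or $3\le p\le N-3$ (see Remark \ref{prod}), and we do not know whether it holds when $N\ge5$ and $p\in\{2,N-2\}$.
\end{remark}

The proof of Theorem \ref{main} for $p=1$ starts from the recursive height inequality of \cite{Wa22, MW24, Xi24}, which is valid outside a base locus. Along an orbit segment outside this locus, the height either decays or begins to grow at a rate close to $\delta_1(f)$. The main new step is Lemma \ref{entry}: an orbit cannot arrive at a fixed proper subvariety with its height growing faster than $\max_{k\ge2}\delta_k(f)$. So the height decays between consecutive visits to the base locus. The visits are rare, by a uniform form of the weak dynamical Mordell--Lang theorem. The idea of using that theorem to pass through a base locus comes from Xie's work \cite{Xi24} on the Kawaguchi--Silverman conjecture for surfaces.

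Section \ref{prel} contains preliminaries and Section \ref{tel} the technical lemmas. Theorem \ref{main} is proved in Section \ref{pf1}, and the other theorems in Section \ref{pf2}.

\section{Preliminaries}\label{prel}

Varieties are irreducible but may be singular. On a projective variety $X$ of dimension $N$, we fix a very ample divisor $H$ and an associated Weil height $h\ge1$. If $\pi_1,\pi_2$ are the projections from the graph of a dominant map $f:X\dashrightarrow X$, then
\[ \deg_k(f)=\big(\pi_2^*H^k\cdot\pi_1^*H^{N-k}\big),\qquad \delta_k(f)=\lim_{n\to\infty}\deg_k(f^n)^{1/n}\ge1 . \]
The $\delta_k(f)$ are birational invariants and form a log-concave sequence with $\delta_0(f)=1$ (\cite{DS05, Da20, Tr20}). We have $\delta_k(f^n)=\delta_k(f)^n$, and $\delta_k(f^{-1})=\delta_{N-k}(f)$ for birational $f$. For a monomial map, $\delta_k$ is the product of the $k$ largest moduli of the eigenvalues of its matrix (\cite{FW12, Li12}).

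If $\pi\circ f=g\circ\pi$ with $\pi$ dominant, the product formula of Dinh and Nguy\^en \cite{DN11} states that
\begin{equation}\label{pf}
\delta_k(f)=\max_{i+j=k}\delta_i(g)\,\delta_j(f|\pi).
\end{equation}
For a skew product $f(t,x)=(g(t),F_t(x))$, the relative dynamical degree $\delta_j(f|\pi)$ is the limit of $\deg_j(F_{g^{n-1}(t)}\circ\cdots\circ F_t)^{1/n}$, with $t$ the generic point of the base. By \eqref{pf}, if the sequences $\delta_i(g)$ and $\delta_j(f|\pi)$ attain their maxima only at $i=q$ and $j=r$, then $f$ is $(q+r)$-cohomologically hyperbolic. If one of them attains its maximum twice, then $f$ is not cohomologically hyperbolic.

We use two inequalities for nef $\QQ$-Cartier divisors on a projective variety of dimension $k$. The first is Siu's criterion \cite[Theorem 2.2.15]{La04}: if $(L^k)>k(L^{k-1}\cdot L')$, then $L-L'$ is big. The second is the reverse Khovanskii--Teissier inequality \cite[Theorem 3.5]{JL23} (see also \cite{Da20}):
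\begin{equation}\label{rkt}
(L^k)(D_1\cdots D_k)\le\binom ki\,(D_1\cdots D_i\cdot L^{k-i})\,(L^i\cdot D_{i+1}\cdots D_k).
\end{equation}

The height attached to a big divisor is bounded below on a non-empty open set (\cite[Theorem B.3.2]{HS00}). Applying this on graphs gives two standard facts about a rational map $\phi$ between projective varieties. By Noetherian induction, there is $D\ge1$ with
\begin{equation}\label{up}
h(\phi(P))\le D\,h(P)\quad\text{wherever $\phi$ is defined.}
\end{equation}
If $\phi$ is generically finite onto its image, there is $D'\ge1$ with
\begin{equation}\label{down}
h(P)\le D'h(\phi(P))\quad\text{on a non-empty open set.}
\end{equation}

We call $T\subset X(\qb)$ \textit{generically bounded} in $X$ if $T\setminus Y$ has bounded height for some closed $Y\subsetneq X$. We call $T\subset\Per(f)$ \textit{invariant} if it is a union of cycles. With the induced Zariski topology, an invariant set is a Noetherian space on which $f$ acts as a continuous bijection.

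The non-isolated periodic points form an invariant set, because $f$ is continuous and injective on $\Per(f)$ and preserves each $\Per_n(f)$. Hence so do the isolated ones. If $f$ is birational and $P\in\Per^\pm(f)$, then $f^{-1}$ runs backwards through the cycle of $P$. Thus $\Per^\pm(f)$ is invariant and contained in $\Per(f^{-1})$.

\begin{lemma}\label{sat}
Let $T\subset\Per(f)$ be invariant.

$(1)$ The map $f$ permutes the irreducible components of the closure $\overline T$, inducing dominant rational maps between them.

$(2)$ Let $Y\subset X$ be closed, and let $T_Y=\{P\in T:\OO_f(P)\subset Y\}$. Then $T_Y$ is invariant and closed in $T$. If $T\setminus Y$ has bounded height, then so does $T\setminus T_Y$.
\end{lemma}

\begin{proof}
(1) Let $T_1,\dots,T_s$ be the irreducible components of $T$. The closures of the $f(T_i)$ in $T$ are $s$ irreducible closed sets covering $T$. So they are the $T_j$ in some order.

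(2) The first assertion is clear. As $T$ is Noetherian, there is $L$ such that $T_Y=\{Q\in T: f^i(Q)\in Y\text{ for }0\le i\le L\}$. Given $P\in T\setminus T_Y$, write $P=f^L(Q)$ with $Q$ in the cycle of $P$. Then $f^i(Q)\notin Y$ for some $0\le i\le L$, and \eqref{up} gives $h(P)\le D^L\sup_{T\setminus Y}h$.
\end{proof}

\section{Technical lemmas}\label{tel}

In this section, $g:X\dashrightarrow X$ is any dominant rational self-map of a projective variety of dimension $N$, and $E\subsetneq X$ is a closed subset. The first lemma is a version of the weak dynamical Mordell--Lang theorem (\textit{cf.} \cite{BGT15}) which is uniform over cycles.

\begin{lemma}\label{sparse}
For every $\eta>0$, there are a closed subset $Y\subsetneq X$ and $L\ge0$ such that
\[ \#\{0\le i<m : g^i(P)\in E\}\le\eta m+L \]
for all $m\ge0$ and all $P\in\Per(g)$ with $\OO_g(P)\not\subset Y$.
\end{lemma}

\begin{proof}
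Call a closed subset $V$ of $E\cap\Per(g)$ \textit{sparse} if the assertion holds, for every $\eta$, with $V$ in place of $E$. The empty set is sparse, and so is a finite union of sparse sets. If the lemma fails, there is therefore a minimal non-sparse $V$, and it is irreducible.

Suppose that $g^j(V)\subset V$ for some $j\ge1$. Every cycle meeting $V$ then lies in the closure $Y$ of $V\cup g(V)\cup\dots\cup g^{j-1}(V)$. Since $\dim Y\le\dim E<N$, the set $V$ is sparse, a contradiction.

Hence, by irreducibility, for each $q\ge1$ the closed set
\[ V_q=\{P\in V: g^j(P)\in V\text{ for some }1\le j\le q\} \]
is strictly contained in $V$, and so it is sparse. Two visits of an orbit to $V\setminus V_q$ are more than $q$ steps apart, so there are at most $m/q+1$ of them in $m$ steps. Taking $q\ge2/\eta$ and using the sparseness of $V_q$ with $\eta/2$, we again find that $V$ is sparse.
\end{proof}

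From now on, we write a cycle of $g$ as a periodic sequence $(P_j)_{j\in\ZZ}$ with $g(P_j)=P_{j+1}$, and we put $h_j=h(P_j)$. A \textit{visit} is an index $j$ with $P_j\in E$.

\begin{lemma}\label{visit}
Let $0<\theta<1$ and $K\ge1$. Assume that
\begin{equation}\label{ret}
h_t\le K\theta^{t-s}h_s+K
\end{equation}
for all cycles and all consecutive visits $s<t$. Then there is a closed subset $Y\subsetneq X$ such that $\{P\in E\cap\Per(g):\OO_g(P)\not\subset Y\}$ has bounded height. The same holds if \eqref{ret} is replaced by $h_s\le K\theta^{t-s}h_t+K$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $K\theta^{1/\eta}\le1/2$, and take $Y$ and $L$ from Lemma \ref{sparse}. Consider a cycle not contained in $Y$ with $P_0\in E$, and let $0=t_0>t_1>\cdots$ be its non-positive visits. Then $k\le\eta|t_k|+L$, so that $K^k\theta^{|t_k|}\le2^{-k}\theta^{-L/\eta}$. Iterating \eqref{ret}, we get
\[ h_0\le K^k\theta^{|t_k|}h_{t_k}+\sum_{j=0}^{k-1}K^{j+1}\theta^{|t_j|}\le\theta^{-L/\eta}\big(2^{-k}h_{t_k}+2K\big). \]
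The $h_{t_k}$ take finitely many values. Letting $k\to\infty$ gives $h_0\le2K\theta^{-L/\eta}$. For the second assertion, use the non-negative visits instead.
\end{proof}

The next lemma bounds the growth of the height along an orbit that arrives at $E$. Note that $\delta_1(g)$ does not appear in it.

\begin{lemma}\label{entry}
Let $N\ge2$, and let $U\subset X$ be a non-empty open subset on which $g$ is defined and \'etale. Let $A>\max_{2\le k\le N}\delta_k(g)$ and $\varepsilon>0$. Then there are an integer $M\ge1$ and a constant $C'$ with the following property. If $P_{-M},\dots,P_{-1}\in U(\qb)$ and $P_0\in E(\qb)$ satisfy $g(P_j)=P_{j+1}$ for $-M\le j<0$, then
\[ h(P_0)\le\varepsilon A^r\,h(P_{-r})+C'\qquad\text{for some } 1\le r\le M. \]
\end{lemma}

\begin{proof}
Let $U_r$ be the open set of points $P$ with $P,g(P),\dots,g^{r-1}(P)\in U$. The morphism $g^r:U_r\to X$ is \'etale. By Noetherian induction on $E$, it suffices to prove the following for each irreducible closed $V\subsetneq X$: there are $r\ge1$, a constant $C_V$ and a non-empty open $V^\circ\subset V$ such that
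\begin{equation}\label{strat}
h(g^r(P))\le\varepsilon A^rh(P)+C_V\quad\text{for all }P\in U_r(\qb)\text{ with }g^r(P)\in V^\circ.
\end{equation}
Indeed, finitely many such sets $V^\circ$ cover $E$, and we let $M$ and $C'$ be the largest of the corresponding $r$ and $C_V$.

Let $k=\dim V$. The case $k=0$ is trivial, so assume $1\le k\le N-1$. Choose $e\ge1$ and divisors $D_1,\dots,D_{N-k}\in|eH|$ such that $V$ is an irreducible component of their intersection. Since $2\le N-k+1\le N$, we can fix $r$ so large that
\[ \tau:=k\,e^{N-k}\deg_{N-k+1}(g^r)+1\le\varepsilon A^r. \]
Let $\Gamma$ be the graph of $g^r$, with projections $\pi_1,\pi_2$, and put $H_i=\pi_i^*H$. We regard $U_r$ as an open subset of $\Gamma$. Let $W\subset\Gamma$ be the closure of an irreducible component of the preimage of $V$ in $U_r$. By \'etaleness, $W$ has dimension $k$ and dominates $V$. Hence it is an irreducible component of $\bigcap_j\pi_2^{-1}(D_j)$.

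Put $W_0=\Gamma$, and inductively let $W_j$ be an irreducible component of $W_{j-1}\cap\pi_2^{-1}(D_j)$ containing $W$. Then $W_{N-k}=W$, so the dimension drops by exactly one at each step. Thus $\pi_2^*D_j$ restricts to an effective divisor on $W_{j-1}$ having $W_j$ as a component. As $H_1$ and $H_2$ are nef, it follows that
\[ \big(W\cdot H_2\cdot H_1^{k-1}\big)\le e^{N-k}\big(H_2^{N-k+1}\cdot H_1^{k-1}\big)=e^{N-k}\deg_{N-k+1}(g^r). \]
On the other hand, $(W\cdot H_1^k)\ge1$, because $\pi_1$ maps $W$ birationally onto its image. By Siu's criterion, $(\tau H_1-H_2)|_W$ is big. Therefore $h\circ\pi_2\le\tau\, h\circ\pi_1+O(1)$ on $W$ outside a closed subset of dimension less than $k$. There are finitely many $W$. Removing from $V$ the images of these closed subsets, we obtain $V^\circ$ as in \eqref{strat}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

The following inequality is a case of those in \cite{MW24, Xi24}, which go back to \cite{Wa22}. We include a proof because the size of $A$ matters.

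\begin{lemma}\label{rec}
Let $N\ge2$ and let $f$ be $1$-cohomologically hyperbolic. There are an iterate $g=f^n$, constants $A>\delta_2(g)$, $0<B<1$ and $C>0$, and a non-empty open $U\subset X$ such that
\begin{equation}\label{receq}
h(g^2(P))-(A+B)\,h(g(P))+AB\,h(P)\ge-C
\end{equation}
for all $P\in U\cap X(\qb)_g$.
\end{lemma}

\begin{proof}
Write $\delta_i=\delta_i(f)$, and choose rational numbers $\alpha,\beta$ with $\delta_2<\beta<\alpha<\delta_1$. Log-concavity gives $\delta_{i+1}/\delta_{i-1}\le\delta_2$ for $1\le i\le N-1$. Hence $\delta_i\delta_{i+1}\le\delta_1\delta_2^i$, and
\begin{equation}\label{gap}
\alpha\beta^{-i}\delta_i\delta_{i+1}<\delta_1^2\qquad(0\le i\le N-1).
\end{equation}
For $g=f^n$, let $\Gamma\subset X^3$ be the closure of the set of points $(P,g(P),g^2(P))$, and let $L_0,L_1,L_2$ be the three pullbacks of $H$ to $\Gamma$. If $e$ is the topological degree of $g$, then $(L_1^N)\ge e$ and $(L_2^i\cdot L_1^{N-i})=e\deg_i(g)$. So \eqref{rkt} with $L=L_1$ gives
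\[ \big(L_2^i\cdot L_1\cdot L_0^{N-1-i}\big)\le2^N\deg_i(g)\deg_{i+1}(g). \]
For $L'=L_2+\beta^nL_0$, we obtain
\begin{align*}
(L'^N)&\ge\beta^{n(N-1)}\deg_1(f^{2n}),\\
N\big(L'^{N-1}\cdot\alpha^nL_1\big)&\le\beta^{n(N-1)}\,N4^N\sum_{i=0}^{N-1}\alpha^n\beta^{-ni}\deg_i(f^n)\deg_{i+1}(f^n).
\end{align*}
By \eqref{gap} and Siu's criterion, $L_2-\alpha^nL_1+\beta^nL_0$ is big for large $n$. Fix such an $n$ with $\alpha^n>\beta^n+1$. The polynomial $z^2-\alpha^nz+\beta^n$ then has roots $0<B<1<A$, and $A>\alpha^n-1>\beta^n>\delta_2(g)$. The height of our big divisor is bounded below on a non-empty open subset of $\Gamma$, and $\Gamma$ is birational to $X$ by the first projection. This gives \eqref{receq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that $T$ is generically bounded. Indeed, if $T\setminus Y$ has bounded height, then $Z=\overline{T_Y}$ has all the required properties by Lemma \ref{sat}. Case (2) follows from Case (1) applied to $f$ or to $f^{-1}$, because $\Per^\pm(f)\subset\Per(f)\cap\Per(f^{-1})$. In Case (1), we may replace $f$ by an iterate, because $\Per(f)\subset\Per(f^n)$.

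\medskip\noindent\textit{The case $p=1$ and $N\ge2$.} Take $g,A,B,C,U$ from Lemma \ref{rec}. Shrink $U$ so that $g$ is defined and \'etale on it, and put $E=X\setminus U$. By log-concavity, $A>\delta_2(g)\ge\delta_k(g)$ for all $k\ge2$. Let $D$ be the constant of \eqref{up} for $g$. Fix $\theta\in(B,1)$ and set
\[ c=\frac C{A-1},\qquad\kappa=\theta-B,\qquad K_0=\max\Big\{\frac1\kappa,\ \frac{1+c/\kappa}{1-B}\Big\}. \]
Let $M$ and $C'$ be given by Lemma \ref{entry} with $\varepsilon=1/(2AK_0)$.

For a cycle $(P_j)$ of $g$, put $w_j=h_{j+1}-Bh_j-c$. Then \eqref{receq} reads
\begin{equation}\label{w}
w_{j+1}\ge Aw_j\qquad\text{whenever }P_j\in U.
\end{equation}
Let $s<t$ be consecutive visits to $E$. We prove \eqref{ret} with a constant $K$ independent of the cycle.

Suppose first that $w_i\ge\kappa h_i$ for some $i$ with $s<i\le t-M$. By \eqref{w}, we have $\kappa\le w_i\le w_{i+1}\le\dots\le w_t$. Moreover $h_j\le K_0w_j$ for $i\le j\le t$. This is clear for $j=i$, and if it holds for some $j<t$, then
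\[ h_{j+1}=Bh_j+c+w_j\le(BK_0+c/\kappa+1)\,w_j\le K_0w_{j+1}. \]
Consequently, for every $1\le r\le M$,
\[ h_t\ge w_{t-1}\ge A^{r-1}w_{t-r}\ge\frac{A^{r-1}}{K_0}\,h_{t-r}=2\varepsilon A^rh_{t-r}. \]
Since $P_{t-M},\dots,P_{t-1}\in U$ and $P_t\in E$, Lemma \ref{entry} gives $h_t\le h_t/2+C'$. Thus $h_t\le2C'$.

Suppose next that there is no such $i$. Then $h_{i+1}\le\theta h_i+c$ for $s<i\le t-M$. Using \eqref{up} for the remaining steps from $s$ to $t$, of which there are at most $M$, we get
\[ h_t\le D^M\theta^{\,t-s-M}h_s+\frac{D^Mc}{1-\theta}. \]
This is also valid when $t-s\le M$. So \eqref{ret} holds in both situations.

By Lemma \ref{visit}, there are a closed $Y\subsetneq X$ and a constant $C''$ such that $h_j\le C''$ at every visit of every cycle not contained in $Y$. For such a cycle, choose $j$ with $h_{j+1}$ maximal. If $P_j\in E$, then $h_{j+1}\le DC''$. If $P_j\in U$, then \eqref{receq} and maximality give $(A-1)(1-B)h_{j+1}\le C$. Hence $\Per(g)\setminus Y$ has bounded height.

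\medskip\noindent\textit{The case $p=N\le2$.} Choose $g=f^n$ with $\deg_N(g)>2N\deg_{N-1}(g)$. By Siu's criterion, $\pi_2^*H-2\pi_1^*H$ is big on the graph of $g$. So there are $C>0$ and a non-empty open set $U$ on which $g$ is defined and
\[ h(P)\le\tfrac12h(g(P))+C. \]
The set $E=X\setminus U$ has dimension at most one. If a component of $E$ contains infinitely many periodic points, then $g$ is non-constant on it, because $g$ is injective on $\Per(g)$. By \eqref{down}, there is $D'$ with $h(P)\le D'h(g(P))$ for all $P\in E\cap\Per(g)$; here finitely many exceptional points are absorbed by enlarging $D'$. For consecutive visits $s<t$, this gives
\[ h_s\le D'h_{s+1}\le D'\big(2^{-(t-s-1)}h_t+2C\big). \]
By Lemma \ref{visit}, the heights at visits are uniformly bounded for the cycles not contained in some closed $Y\subsetneq X$. If the maximal height on such a cycle is attained at a point of $U$, it is at most $2C$. Hence $\Per(g)\setminus Y$ has bounded height.
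\end{proof}

\section{Proofs of remaining theorems}\label{pf2}

We begin with isolated periodic points. The restriction of a cohomologically hyperbolic map to an invariant subvariety need not be cohomologically hyperbolic, so we need the following lemma.

\begin{lemma}\label{zero}
Let $g$ be a birational self-map of a projective variety $V$ of dimension one or two, with $\delta_1(g)=1$. Let $S\subset\Per(g)$ be Zariski dense in $V$. Then some $P\in S$ lies on a positive-dimensional component of the fixed locus of an iterate of $g$.
\end{lemma}

\begin{proof}
We may extend scalars to $\mathbb C$. We first show that some iterate $g^\ell$ preserves a non-constant rational function $\varphi$. An automorphism of a smooth projective curve with infinitely many periodic points has finite order, which settles the case $\dim V=1$.

If $\dim V=2$, then by \cite[Theorem 0.2]{DF01}, either $g$ preserves a fibration $V\dashrightarrow V'$ over a smooth curve, or an iterate of $g$ is birationally conjugate to an element $g'$ of $\operatorname{Aut}^0$ of a smooth projective surface. In the first case, the induced automorphism of $V'$ has infinitely many periodic points, so it has finite order. In the second case, let $G$ be the Zariski closure of the group generated by $g'$. Its identity component fixes every periodic point of $g'$, so it is trivial and $g'$ has finite order. In both cases $\varphi$ exists.

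Choose $P\in S$ at which $V$ is smooth and $\varphi$ is a smooth morphism, and let $n$ be a multiple of $\ell$ and of the period of $P$. Complete $\varphi$ to a system of \'etale coordinates at $P$. Since $\varphi\circ g^n=\varphi$, the fixed locus of $g^n$ is cut out near $P$ by $\dim V-1$ equations.
\end{proof}

\begin{lemma}\label{red}
Let $f:X\dashrightarrow X$ be dominant, and let $T$ be an invariant set of isolated periodic points which has unbounded height. Then there are $m\ge1$ and a subvariety $V\subset X$ such that $f^m$ induces a dominant rational self-map $g$ of $V$, and $T\cap V$ is not generically bounded in $V$. Moreover $\dim V\ge2$, and if $\dim V=2$, then $g$ is neither birational nor cohomologically hyperbolic.
\end{lemma}

\begin{proof}
Among the invariant subsets of $T$ of unbounded height, choose $T'$ with minimal closure. Suppose that $T'\cap V$ is generically bounded in $V$ for each component $V$ of $\overline{T'}$. Then $T'\setminus Y$ has bounded height for some closed $Y\subsetneq\overline{T'}$. By Lemma \ref{sat}(2), $T'_Y$ has unbounded height, which contradicts minimality.

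So there is a component $V$ in which $S=T'\cap V$ is not generically bounded. In particular $\dim V\ge1$. By Lemma \ref{sat}(1), some $f^m$ induces a dominant self-map $g$ of $V$, and $S\subset\Per(g)$.

Assume $\dim V\le2$. By Theorem \ref{main}(1), $g$ is not cohomologically hyperbolic. If $V$ is a curve, this forces $g$ to be birational. It remains to exclude that $g$ is birational, in which case $\delta_1(g)=1$. Lemma \ref{zero} then gives $P\in S$ and a curve through $P$ that is fixed pointwise by some $g^n$. We may assume that $f^{mn}(P)=P$. On a neighbourhood of $P$, the first $mn$ steps of the $f$-orbit are defined, so the points of the curve in this neighbourhood belong to $\Per_{mn}(f)$. This is impossible, since $P$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Suppose that the set $T$ in question has unbounded height, and apply Lemma \ref{red}. In (1) we get $V=X$, which contradicts the hypothesis on $f$. In (2), the map $f^{-m}$ is defined on the dense subset $T\cap V$ of $V$, so $g$ is birational. Hence $\dim V=3$, which contradicts Theorem \ref{main}(2).
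\end{proof}

\begin{proof}[Proof of Theorem \ref{aff}]
Let $f$ be a $p$-cohomologically hyperbolic automorphism of $\bba^N$, viewed as a birational self-map of $\PP^N$. Then $1\le p\le N-1$, and the periodic points in $\bba^N$ belong to $\Per^\pm(f)$. So the case $N\le3$ follows from Theorem \ref{iso}.

Let $N=4$ and $p\ne2$, and suppose that the isolated periodic points in $\bba^4$ have unbounded height. As above, Lemma \ref{red} and Theorem \ref{main}(2) give an $f^m$-invariant subvariety $V$ of dimension three which meets $\bba^4$. If $R$ is an irreducible equation of $V\cap\bba^4$, then $R\circ f^m=cR$ for a constant $c\ne0$. Thus $f^m$ is semi-conjugate to the map $z\mapsto cz$, whose dynamical degrees are $1,1$. By \eqref{pf}, $f$ is not cohomologically hyperbolic, a contradiction.

For the counterexamples, consider the automorphisms
\[ F_s(x,y,z)=(y,\ x+y-y^3+sz^2,\ 2z-y+sy^2) \]
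of $\bba^3$. The map $F_0$ is that of \cite[Theorem 1.3]{MS26}: it has finitely many points of each period, and its periodic points have unbounded height. We have
\[ F_s^{-1}(x,y,z)=\Big(y-x+x^3-\tfrac s4(z+x-sx^2)^2,\ x,\ \tfrac12(z+x-sx^2)\Big). \]
For $s\ne0$, this has degree four, with leading part $(-s^3x^4/4,0,0)$. So a composition of $n$ maps $F_{s_i}$ with all $s_i\ne0$ has degree at most $3^n$, and its inverse has degree exactly $4^n$.

In particular, $g_3=F_1$ is cohomologically hyperbolic. So is the H\'enon map $g_2(x,y)=(y,x+y-y^3)$. Both fix the origin, with multipliers in $\{(1\pm\sqrt5)/2,\,2\}$. Taking products, we get for each $d\ge2$ a cohomologically hyperbolic automorphism $g_d$ of $\bba^d$ for which the origin is an isolated fixed point of every iterate. For $N\ge5$, define
\[ f(t,x,y,z)=\big(g_{N-3}(t),\,F_{t_1}(x,y,z)\big),\qquad t=(t_1,\dots,t_{N-3}). \]
Its relative dynamical degrees are $1,\delta,4,1$ with $\delta\le3$, so it is cohomologically hyperbolic by \eqref{pf}. The points $(0,Q)$ with $Q\in\bba^3$ periodic under $F_0$ are isolated periodic points of $f$, and they have unbounded height.
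\end{proof}

We turn to the examples of Theorem \ref{sharp}. Each is a skew product over a base in which a non-periodic hypersurface contains a dense set of periodic points, and the maps between fibres degenerate over that hypersurface. That reversible H\'enon maps provide such a base was observed by Dujardin and Favre \cite[Proposition 7.1]{DuF17}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) We give two constructions at once. Put $q=p-1$. In construction (a), let $d=N-1$. In construction (b), for which $p\le N-2$, let $d=N-2$. Then $d\ge2$ and $1\le q\le d$, and $q<d$ in (b). Let
\[ \chi(z)=z^d+\sum_{i=0}^{d-1}c_iz^i=\begin{cases}z^d+3z^{d-q}+1&\text{if }q<d,\\ (z-2)^{d-1}(z-3)&\text{if }q=d.\end{cases} \]
This polynomial has $q$ roots outside the unit circle and $d-q$ roots inside it, by Rouch\'e's theorem if $q<d$. Its roots do not all have the same modulus. The endomorphism
\[ g(t_1,\dots,t_d)=\big(t_2,\dots,t_d,\ t_1^{-c_0}\cdots t_d^{-c_{d-1}}\big) \]
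of $G=\GG_m^d$ has characteristic polynomial $\chi$. It is $q$-cohomologically hyperbolic, it has finitely many points of each period, and it is invertible if $q<d$. Every torsion point of order prime to $6$ is periodic.

Let $V=\{t_1=1\}$, a subtorus of dimension $d-1\ge1$. The subtori $g^j(V)$, $j\ge0$, are pairwise distinct. Otherwise the character $t_1$ would be an eigenvector of a power of $g^*$. As $t_1$ is a cyclic vector, that power would be scalar, and all roots of $\chi$ would have the same modulus. This argument is equally valid over $\overline\FF_2$.

Put $a=t_1-1$, and let $f$ be the skew product over $g$ with fibre maps
\[ \text{(a)}\quad F_t(x)=ax^2+\tfrac12,\qquad\qquad\text{(b)}\quad F_t(x,y)=\big(axy+\tfrac14,\ ax+\tfrac12\big). \]
It is a dominant endomorphism of the open subset $G\times\bba^{N-d}$ of $\PP^N$, and it is birational in (b). The relative dynamical degrees are $1,2$ in (a). In (b), the degrees of the compositions are Fibonacci numbers, so the relative dynamical degrees are $1,\gamma,1$ with $\gamma=(1+\sqrt5)/2$. By \eqref{pf}, $f$ is $p$-cohomologically hyperbolic.

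Let $t\in V$ be torsion of order prime to $6$. The map $F_t$ is constant, with value $b=\frac12$ or $b=(\frac14,\frac12)$. Hence $Q_1=(g(t),b)$ is periodic, and it is the only periodic point in its fibre. So all the points $Q_j=f^{j-1}(Q_1)$ are isolated periodic points. Write $Q_j=(g^j(t),x_j)$ or $Q_j=(g^j(t),x_j,y_j)$, and suppose that
\begin{equation}\label{avoid}
g^i(t)\notin V\qquad\text{for }1\le i<j.
\end{equation}
Let $|\cdot|$ be any extension to $\qb$ of the $2$-adic absolute value. We have $|\zeta-1|=1$ for every root of unity $\zeta\ne1$ of odd order. By induction,
\begin{equation}\label{size}
\text{(a)}\quad|x_j|=2^{2^{j-1}},\qquad\qquad\text{(b)}\quad|x_j|=2^{\phi_{j+2}},\quad|y_j|=2^{\phi_{j+1}},
\end{equation}
where $\phi_1=\phi_2=1,\ \phi_3=2,\dots$ are the Fibonacci numbers. As this holds for every extension, the standard height of $Q_j$ is at least $j\log2$.

It remains to show that, given a non-zero polynomial $R$ on $\bba^N$ and any large $j$, we can choose $t$ with \eqref{avoid} and $R(Q_j)\ne0$. Fix one extension $|\cdot|$. Write $R=\sum_\mu R_\mu(t)\,\mu$, where $\mu$ runs over the monomials in the fibre variables that occur in $R$. By \eqref{size}, and the irrationality of $\gamma$ in (b), there is one monomial $\mu_0$ such that $|\mu(Q_j)/\mu_0(Q_j)|\to0$ as $j\to\infty$ for all the other $\mu$. These ratios do not depend on $t$, and the $|R_\mu|$ are bounded on torsion points. Scale $R$ so that the largest absolute value of a coefficient of $R_{\mu_0}$ is $1$. For large $j$, it then suffices to arrange \eqref{avoid} and $|R_{\mu_0}(g^j(t))|=1$.

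Over $\overline\FF_2$, the reduction $\overline R_{\mu_0}$ vanishes identically on only finitely many of the hypersurfaces $g^j(V)$. So for large $j$, the conditions \eqref{avoid} and $\overline R_{\mu_0}(g^j(t))\ne0$ define a non-empty open subset of $V_{\overline\FF_2}$. This subset contains a point of order prime to $6$, and its lift to a torsion point of the same order is the required $t$.

\medskip (2) The map is a skew product over the H\'enon map $g(u,v)=(v,v^3-u)$, whose dynamical degrees are $1,3,1$. The generic fibre maps are quadratic H\'enon maps, and a composition of $n$ of them has degree $2^n$. So \eqref{pf} gives the dynamical degrees $1,3,6,3,1$.

The orbits are the sequences $(u_{n-1},u_n,x_{n-1},x_n)_{n\in\ZZ}$ with
\begin{equation}\label{sys}
u_{n+1}+u_{n-1}=u_n^3,\qquad x_{n+1}-x_{n-1}=u_nx_n^2.
\end{equation}
If $(u_n,x_n)_n$ solves \eqref{sys}, then so does $(-u_{2k-n},x_{2k-n})_n$ for each $k$. If $u_k=0$, these two solutions agree at $n=k$ and $n=k+1$, and hence everywhere. Consequently, if $u_0=u_m=0$ with $m\ge1$, then
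\[ (u_{n+2m},x_{n+2m})=(-u_{-n},x_{-n})=(u_n,x_n)\qquad\text{for all }n, \]
whatever the initial values of the sequence $(x_n)$.

Now put $u_0=0$ and $u_1=s$. For $n\ge1$, the polynomial $u_n\in\ZZ[s]$ is monic of degree $3^{n-1}$, and the derivatives satisfy $u_{n+1}'\equiv-u_{n-1}'\pmod 3$. For odd $m$, we get $u_m'\equiv\pm1\pmod3$, so $u_m$ has $3^{m-1}$ distinct roots. Thus the set $\Lambda$ of all roots of the $u_m$, $m\ge1$, is infinite. Let $\Sigma=\{g^n(0,s):s\in\Lambda,\ n\ge0\}$. We have shown that every point of $\Sigma\times\bba^2$ is periodic. The closure of $\Sigma$ contains the curve $g^n(\{u=0\})$, of degree $3^n$, for every $n\ge0$, so $\Sigma$ is dense. Hence every non-empty open subset of $\bba^4$ contains a non-empty open subset of a plane of periodic points, on which the height is unbounded.

For $N\ge6$, take the product with the automorphism $g_{N-4}$ from the proof of Theorem \ref{aff}. The periodic points of a cohomologically hyperbolic map are Zariski dense by \cite{Xi24}, so the product again has a dense union of planes of periodic points.
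\end{proof}

\begin{remark}\label{prod}
One can also multiply the automorphism of $\bba^4$ by the invertible monomial maps used in (1), for which all torsion points are periodic. For $3\le p\le N-3$, this gives a $p$-cohomologically hyperbolic birational self-map $f$ of $\PP^N$ such that $\Per^\pm(f)$ is not generically bounded.
\end{remark}

In the last proof, we find periodic points by lifting them from a finite field, following the method of Fakhruddin \cite{Fa03}.

\begin{proof}[Proof of Theorem \ref{pre}]
The topological degree of $f$ is $\delta_2(f)=2$. Modulo $2$, the map $f$ reduces to the monomial map $\bar f(x,y)=(y,xy^{-2})$, whose eigenvalues are $-1\pm\sqrt2$. Since $\deg_1(f^n)\ge\deg_1(\bar f^n)$, we have $\delta_1(f)\ge1+\sqrt2>2$. So $f$ is $1$-cohomologically hyperbolic.

Choose a non-zero polynomial $R$, with coefficients in a number field $K$, which vanishes on $\bba^2\setminus U$. Fix an extension $|\cdot|$ to $\qb$ of the $2$-adic absolute value.

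\medskip\noindent\textit{Backward orbits.} Let $P_0=(x_0,x_{-1})$ be any point with $|x_0|=|x_{-1}|=1$. Choose $x_1,x_2,\dots$ successively so that
\[ x_{j+1}+2x_{j+1}^2=x_j^2\,x_{j-1}. \]
For $j=0$, the two roots have absolute values $1$ and $2$, and we take the one with $|x_1|=2$. Put $e_j=\log_2|x_j|$. We have $|x+2x^2|\le2$ if $|x|\le2$, and $|x+2x^2|=|x|^2/2$ otherwise. By induction, for any choice of the later roots,
\begin{equation}\label{ej}
e_0=0,\qquad e_1=1,\qquad e_{j+1}=e_j+\tfrac12(e_{j-1}+1)\quad(j\ge1).
\end{equation}
The points $P_j=(x_j,x_{j-1})$ lie in $\GG_m^2$, where $f$ is defined, and $f(P_{j+1})=P_j$.

By \eqref{ej}, $e_j\sim c\,\omega^j$ with $c>0$ and $\omega=(1+\sqrt3)/2$. The same values $e_j$ are obtained for every absolute value that agrees with $|\cdot|$ on $K'=\QQ(x_{-1},x_0,x_1)$. So the standard height of $P_j$ is at least $e_j\log2/[K':\QQ]$, which tends to infinity. Since $\omega$ is irrational, for large $j$ one term of $R(P_j)$ has strictly larger absolute value than all the others. Hence there is $j_0$, independent of $P_0$, such that $P_j\in U$ for all $j>j_0$.

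The images of $\{R=0\}\cap\GG_m^2$ under $f,\dots,f^{j_0}$, taken where these maps are defined, have dimension at most one. Choose a non-zero multiple $R'\in K[x,y]$ of $R$ which vanishes on their affine parts. If $R'(P_0)\ne0$, then $P_j\in U$ for all $j\ge0$. It therefore suffices to find a periodic point $P_0$, with coordinates of absolute value one, such that $R'$ vanishes nowhere on its cycle.

\medskip\noindent\textit{The periodic point.} Scale $R'$ so that its reduction $\overline{R'}$ is defined and non-zero. Let $q>\deg R'$ be a power of $2$ with $\overline{R'}\in\FF_q[x,y]$. The polynomial $\overline{R'}(x,x^q)$ is non-zero of degree less than $q^2$. So it does not vanish at some $\xi\in\overline\FF_2$ with $\xi^{q^2+2q-1}=1$. The point $\bar P=(\xi,\xi^q)$ satisfies $\bar f(\bar P)=(\xi^q,\xi^{q^2})$. Thus its $\bar f$-orbit is its orbit under the $q$-th power Frobenius. In particular, $\bar P$ is periodic, say of period $m$, and $\overline{R'}$ vanishes nowhere on its cycle.

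Enlarge $K$ so that $\bar P$ is defined over the residue field of the valuation ring $\mathfrak o$ of $|\cdot|$ in $K$. The two equations $f^m(x,y)=(x,y)$ are regular near $\bar P$ on the three-dimensional scheme $\bba^2_{\mathfrak o}$. Their zero locus therefore has a component of dimension at least one through $\bar P$. Since $\bar f^m$ has finitely many fixed points in $\GG_m^2$, this component is a curve dominating $\operatorname{Spec}\mathfrak o$. After conjugation over $K$, its generic point gives $P_0\in\bba^2(\qb)$ which reduces to $\bar P$ with respect to $|\cdot|$. The orbit of $P_0$ reduces to that of $\bar P$. So it is a cycle in $\GG_m^2$ along which both coordinates and $R'$ have absolute value one.
\end{proof}

\begin{remark}
For preperiodic points, the condition on the orbit cannot be dropped even when $p=N=2$. The map $(x,y)\mapsto(x^2,(x-1)y^2)$ has dynamical degrees $1,2,4$. Each line $\{x=\zeta\}$, with $\zeta$ a root of unity of $2$-power order, is eventually mapped to the fixed point $(1,0)$, and the union of these lines is Zariski dense. So the answer to \cite[Question 1.11(2)]{MS26} is negative.
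\end{remark}

\end{document}
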